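\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Estimating Quantum Observables Chosen from Their Own Classical Shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical shadow estimates $M$ observables of bounded Frobenius norm from order $\ln M$ copies of a quantum state, whatever the dimension $D$, if the observables are fixed in advance. We consider observables that are computed from the shadow itself by an arbitrary known rule, when no further copies are available. The fidelity of a reconstructed state is an example. The only general guarantee we know of learns the whole state and needs order $D$ copies. We give a cross-fit estimator whose number of copies does not depend on $D$, and a matching lower bound. At fixed accuracy and confidence, order $\min\{D,\ln^{2}M\}$ copies are necessary and sufficient for Clifford or any other 3-design measurements with white noise. Without noise the same order holds, up to a factor $\ln\ln M$, for Haar measurements and for Clifford measurements with a small Haar block. Thus the cost of choosing the observables from the data is to square $\ln M$. If the rule is not known, order $D$ copies are necessary even for one observable.

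\bigskip

Keywords: Classical shadows, data dependent targets, cross-fitting, sample amplification, copy complexity.
\end{abstract}

\section{Introduction}

Many properties of a quantum state can be estimated from a single record of randomized measurements, called a classical shadow. For observables of bounded Frobenius norm, which include fidelities with pure states, the number of copies needed does not grow with the size of the system. This guarantee requires that the observables be independent of the record. Often they are not. A state reconstructed from the shadow, a variational state optimized against it, and a witness picked for its large violation are all functions of the data. One can protect against every such choice by learning the whole state, but that takes a number of copies exponential in the number of qubits.

In this paper we ask whether that cost is necessary when the rule that chooses the observables is known. We allow the rule to be any function of the entire shadow. It need not be stable, symmetric, or continuous, and no copies are withheld from it.

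We find that the cost is not necessary. We construct an estimator for which the number of copies does not depend on the dimension $D$. For $M$ observables and fixed accuracy and confidence it uses order $\ln^{2}M$ copies under any 3-design measurement with white noise. It uses order $\ln^{2}M\ln\ln M$ copies under noiseless Haar measurements, and under a noiseless modification of Clifford measurements that has polynomial size circuits. The estimator evaluates the rule a number of times that depends on neither $D$ nor $M$.

We also show that these bounds are close to the best possible. For every 3-design there is a rule that needs order $\min\{D,\ln^{2}M\}$ copies. The probability of a large error cannot be made smaller than order $\ln(2M)/\sqrt{n}$ until the number of copies $n$ is of order $D$. For fixed observables that probability is exponentially small in $n$.

Two questions are not settled here. Our upper and lower bounds have different powers of the accuracy. Also, for noiseless Clifford measurements without the modification we obtain a dimension free bound only when the number of copies is random.

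Shadow tomography was introduced by Aaronson (2018) and classical shadows by Huang, Kueng, and Preskill (2020). Huang, Lewis, Huang, and Preskill (2024) considered an analyst who chooses observables after seeing earlier answers, and showed that order $\ln M$ copies still suffice under a bounded Frobenius norm. As in the adaptive data analysis of Dwork et al.\ (2015), their analyst sees the answers and not the record. When the record itself is seen, the only general guarantee we know of is tomography, as in Gu\c{t}\u{a} et al.\ (2020). We show that tomography cannot be improved on in order of $D$ unless the rule is known.

The closest work is Feldman, Kale, Majid, and Talwar (2026), on the probability of an event chosen from a classical sample by a known rule. They show that about $\sqrt{d}$ observations suffice on a domain of size $d$, a size that was known to be necessary, and that order $d^{3/4}$ suffice for a $d$-dimensional Gaussian mean. They also raise the question of which other families of distributions allow such estimation. We use their recursion, which alternates sample amplification with online updates in reverse order. Their bounds for a fixed sample size grow with the dimension. The dimension free bound, the treatment of many observables, and the lower bounds given here appear to be new.

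Our proofs use several other known ideas. Enlarging a sample by shuffling in artificial observations is due to Axelrod et al.\ (2020, 2024). Updating a hypothesis on a violated query is used by Hardt and Rothblum (2010) and, for quantum states, by Aaronson et al.\ (2018). Helsen and Walter (2023) studied other measurements that lie between the Clifford and Haar ones. Our main lower bound uses a random code at a rate near capacity, as in Polyanskiy, Poor, and Verd\'{u} (2010).

Section 2 explains the estimator and the source of the $\ln^{2}M$ rate. Section 3 gives the conditions, three examples, and the definition of the estimator. Sections 4 and 5 contain the upper and lower bounds, and Section 6 combines them. Proofs are in the Appendix.

We first state the goal precisely. Let $\rho$ be an unknown density matrix on $\mathbb{C}^{D}$, $D\geq2$, and let $S=(X_{1},\ldots,X_{n})$ be the outcomes of measuring $n$ copies. A rule maps $S$ to Hermitian matrices $O_{1}(S),\ldots,O_{M}(S)$ with Frobenius norm $\Vert O_{j}(S)\Vert\leq1$. We look for estimators $\hat{\mu}_{j}$, computed from $S$ and the rule, such that for every $\rho$ in a given class
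\begin{equation}
\Pr\Big(\max_{j\leq M}\big|\hat{\mu}_{j}-\tr\big(\rho O_{j}(S)\big)\big|>\varepsilon\Big)\leq\delta. \label{goal}
\end{equation}
We call the left side the failure probability. The targets in (\ref{goal}) are random, and they belong to the observables chosen from all $n$ outcomes.

\section{Cross-Fitting with a Padded Sample}

Each outcome $X_{i}$ is a unit vector in $\mathbb{C}^{D}$. For a fixed observable $O$ the statistic
\[
Y(O,X_{i})=(D+1)X_{i}^{\ast}OX_{i}-\tr O
\]
has mean $\tr(\rho O)$ and variance at most $3\Vert O\Vert^{2}$. The factor $D+1$ is harmless because an independent outcome is nearly orthogonal to any fixed direction. It is not harmless when $O$ depends on $X_{i}$. For $O=X_{1}X_{1}^{\ast}$ we have $Y(O,X_{1})=D$, so the sample average of $Y$ has a bias of about $D/n$.

Ordinary cross-fitting removes this bias by computing the observables from one part of the sample and evaluating them on another. But it changes the target. The rule applied to a subsample can return observables unrelated to $O_{j}(S)$, and it need not even be defined for a smaller sample.

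We keep the sample size equal to $n$ by padding. We add $b$ artificial outcomes, simulated from the maximally mixed state, and shuffle. The first $n$ entries form a sample $S'$ and the last $b$ form a block $B$. Padding requires no knowledge of $\rho$. It works because a randomized measurement is noisy, so that a few uninformative outcomes are hard to detect among $n$ real ones. We will see that $(S',B)$ is within total variation distance of order $b/\sqrt{n}$, up to a logarithm, of $n+b$ real outcomes. This distance does not involve $D$.

The block $B$ is therefore a valid holdout for the observables chosen from $S'$. It is not one for those chosen from $S$, and this is where the recursion of Feldman et al.\ (2026) enters. Suppose we have a procedure that maps a shadow to a matrix $\sigma$ and reports $\tr(\sigma O_{j})$. We form a new procedure that pads the shadow, runs the old one on $S'$, checks its answers against $B$, and corrects $\sigma$ if one of them is wrong. The expected squared distance from $\sigma$ to $\rho$ falls in proportion to the failure probability of the old procedure. It rises by at most a multiple of the padding error. That distance starts at no more than one and cannot become negative. Hence the failure probability, averaged over many such procedures, is of the order of the padding error.

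Checking $M$ answers takes $b$ of order $\ln M$, so the failure probability is of order $\ln M/\sqrt{n}$ at fixed accuracy. There is a simple reason why it cannot be smaller. Suppose $\rho$ is drawn from a codebook of nearly orthogonal states and the rule asks for the fidelity with each of the $M$ most likely codewords. An estimator will fail often when the true codeword is on this list but is not the first. The logarithm of its rank is spread over a range of order $\sqrt{n}$. For a codebook of the right size it falls between $\ln2$ and $\ln M$ with probability of order $\ln M/\sqrt{n}$.

\section{Measurements, Rules, and the Estimator}

A rank one measurement is described by a probability measure $\nu$ on unit vectors. We impose the usual condition for classical shadows.

\bigskip

\textsc{Assumption 1:} \textit{The measure $\nu$ is a 3-design, that is, $\int(vv^{\ast})^{\otimes3}d\nu$ is the same as for the uniform measure on the unit sphere. The outcomes $X_{1},\ldots,X_{n}$ are i.i.d.\ with distribution $p_{\rho}$ having density $g_{\rho}(v)=Dv^{\ast}\rho v$ with respect to $\nu$.}

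\bigskip

The measure $\nu$ is the outcome distribution for the maximally mixed state $I/D$. We allow the rule to be randomized and to use the estimate itself.

\bigskip

\textsc{Assumption 2:} \textit{The rule is a known measurable function of $S$, a Hermitian matrix $\sigma$, and independent random coins. It returns Hermitian matrices $O_{1},\ldots,O_{M}$ with $\Vert O_{j}\Vert\leq1$.}

\bigskip

Our estimator will announce a matrix $\sigma$ and set $\hat{\mu}_{j}=\tr(\sigma O_{j})$. Assumption 2 therefore covers an analyst with a known strategy who sees both the shadow and all earlier answers. It also covers rules that use the random unitaries applied in the measurement, because their distribution given the outcomes does not depend on $\rho$.

The quality of padding depends on how often $g_{\rho}$ is near zero. Let $\mathcal{S}$ be the class of states under consideration and let
\[
\kappa_{n}=\sup_{\rho\in\mathcal{S}}\int\frac{d\nu(v)}{g_{\rho}(v)+1/n}.
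\]
We always have $1/2\leq\kappa_{n}\leq n$, the first inequality by Jensen's inequality. There are three examples of interest.

The first is the \emph{Haar measurement}, where $\nu$ is uniform on the sphere and $\mathcal{S}$ consists of all states.

The second is the \emph{modified Clifford measurement} on $Q$ qubits, with $D=2^{Q}$. We apply a uniformly random Clifford unitary, then a Haar unitary on the last $k=\min\{Q,\lceil\log_{2}(n+1)\rceil\}$ qubits, and measure in the computational basis. The outcome is the measured basis vector rotated back by these unitaries. This is a 3-design because the Clifford group is a unitary 3-design, as shown by Webb (2016) and Zhu (2017). The circuits have size polynomial in $Q$ and $n$. Again $\mathcal{S}$ consists of all states.

The third is \emph{any 3-design with white noise}, including the ordinary Clifford measurement. Here $\mathcal{S}=\{\rho:\rho\geq\eta I/D\}$ for some $0<\eta\leq1/2$. These are the states obtained by depolarizing an arbitrary state with probability $\eta$.

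We now define the estimator. For $0<\varepsilon,\delta\leq1$ let
\[
T=\left\lceil\frac{16}{\delta\varepsilon^{2}}\right\rceil,\quad\beta=\frac{\delta\varepsilon^{2}}{80},\quad J=\left\lceil8\ln\frac{M}{\beta}\right\rceil,\quad s=\left\lceil\frac{192}{\varepsilon^{2}}\right\rceil,\quad b=Js.
\]
Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. Note that $b\leq C\varepsilon^{-2}\ln(2M/(\delta\varepsilon))$.

The \emph{update} takes a Hermitian $\sigma$ with $\Vert\sigma\Vert\leq1$, observables $O_{1},\ldots,O_{M}$, and a block $B$ of $b$ outcomes. Divide $B$ into $J$ groups of size $s$ and let $\tilde{\mu}_{j}$ be a median of the group averages of $Y(O_{j},\cdot)$. Let $j$ be the first index that maximizes the absolute value of $R_{j}=\tilde{\mu}_{j}-\tr(\sigma O_{j})$. If $|R_{j}|\leq3\varepsilon/4$ the update returns $\sigma$. Otherwise it returns the projection of
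\[
\sigma+\frac{\varepsilon}{2}\operatorname{sign}(R_{j})O_{j}
\]
on the unit Frobenius ball.

To \emph{pad} $S$, append $b$ independent draws from $\nu$, permute the $n+b$ vectors uniformly at random, and split them into the first $n$, denoted $S'$, and the last $b$, denoted $B$. Define randomized procedures $\sigma_{0},\sigma_{1},\ldots$ as follows. Let $\sigma_{0}(S)=0$. To compute $\sigma_{t+1}(S)$,
\begin{enumerate}
\item pad $S$ to obtain $(S',B)$;
\item compute $\sigma=\sigma_{t}(S')$ and evaluate the rule at $(S',\sigma)$;
\item return the update of $\sigma$ for these observables and the block $B$.
\end{enumerate}
Each step uses new coins. The \emph{padded cross-fit estimator} draws $\tau$ uniformly from $\{0,\ldots,T-1\}$, announces $\hat{\sigma}=\sigma_{\tau}(S)$, and reports $\hat{\mu}_{j}=\tr(\hat{\sigma}O_{j})$ for the observables that the rule returns at $(S,\hat{\sigma})$.

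The estimator makes fewer than $T$ auxiliary evaluations of the rule, and $\hat{\sigma}$ is a linear combination of fewer than $T$ observables. No $D\times D$ matrix has to be formed. It is enough to be able to sample from $\nu$ and to compute $\tr O$, $v^{\ast}Ov$, and $\tr(OO')$.

\section{The Padded Cross-Fit Estimator}

In this Section we bound the failure probability of the estimator. The first result gives the error from padding.

\bigskip

\textsc{Lemma 1:} \textit{If Assumption 1 is satisfied and $\rho\in\mathcal{S}$, then the total variation distance between the distribution of $(S',B)$ and $p_{\rho}^{n+b}$ is at most $(3/2)b\sqrt{\kappa_{n}/n}$.}

\bigskip

The dimension can enter this bound only through $\kappa_{n}$. In the examples it does not.

\bigskip

\textsc{Lemma 2:} \textit{For the Haar measurement $\kappa_{n}\leq1+\ln(1+n)$. For the modified Clifford measurement $\kappa_{n}\leq6+2\ln(1+n)$. For any 3-design with white noise $\kappa_{n}\leq1/\eta$.}

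\bigskip

The modification of the Clifford measurement is needed for this result. A stabilizer state has $g_{\rho}=0$ on a constant fraction of ordinary Clifford outcomes, so that $\kappa_{n}$ is of order $n$.

Next we give the gain from one update when the block consists of real outcomes.

\bigskip

\textsc{Lemma 3:} \textit{Suppose that Assumption 1 is satisfied, that $\sigma$ and $O_{1},\ldots,O_{M}$ are fixed Hermitian matrices with norms at most one, and that $B\sim p_{\rho}^{b}$. Then the update $\sigma^{+}$ satisfies}
\[
E\Vert\sigma^{+}-\rho\Vert^{2}\leq\Vert\sigma-\rho\Vert^{2}-\frac{\varepsilon^{2}}{4}1\Big(\max_{j}|\tr((\sigma-\rho)O_{j})|>\varepsilon\Big)+5\beta.
\]

\bigskip

Combining Lemmas 1 and 3 gives our main upper bound.

\bigskip

\textsc{Theorem 4:} \textit{If Assumptions 1 and 2 are satisfied, then for every $\rho\in\mathcal{S}$ the failure probability of the padded cross-fit estimator is at most}
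\[
\frac{\delta}{2}+\frac{24b}{\varepsilon^{2}}\sqrt{\frac{\kappa_{n}}{n}}.
\]

\bigskip

The first term is controlled by the number of evaluations of the rule. The second is the price of using artificial outcomes in place of new copies. For the examples we obtain the following numbers of copies.

\bigskip

\textsc{Corollary 5:} \textit{Suppose that Assumptions 1 and 2 are satisfied and let $A=\ln(2M/(\delta\varepsilon))/(\delta\varepsilon^{4})$. The padded cross-fit estimator satisfies equation (\ref{goal}) if either i) the measurement is Haar or modified Clifford and $n\geq CA^{2}\ln(2+A)$, or ii) it is a 3-design with white noise and $n\geq CA^{2}/\eta$.}

\bigskip

For example, let $\hat{\psi}(S)$ be a pure state produced by any known reconstruction algorithm. Its fidelity $\hat{\psi}^{\ast}\rho\hat{\psi}$ can be estimated from the same shadow with a number of copies that depends only on $\varepsilon$ and $\delta$. This is true whether or not the algorithm has enough data to succeed.

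The square in Corollary 5 comes from fixing the sample size. When the sample size is random, the real outcomes supply the blocks and no padding is needed. Feldman et al.\ (2026) made this observation for discrete distributions, and their argument carries over.

\bigskip

\textsc{Theorem 6:} \textit{Suppose that Assumption 1 is satisfied, that $n$ is uniform on $\{b,2b,\ldots,Tb\}$ and independent of the outcomes, and that a rule satisfying Assumption 2 is given for each of these sizes. Then there is an estimator with failure probability at most $\delta/2$, averaged over $n$, for every state $\rho$.}

\bigskip

Here $n\leq CA$, which is of order $\ln M$ as for fixed observables. The result places no condition on $\kappa_{n}$ and so includes noiseless Clifford measurements.

\section{Lower Bounds}

In this Section the rules do not use the announced matrix, and the estimators are arbitrary randomized functions of the shadow and the chosen observables. All the states used satisfy $\rho\geq I/(2D)$, so the results apply to each of the three examples.

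\bigskip

\textsc{Theorem 7:} \textit{There is $c>0$ such that the following holds. If Assumption 1 is satisfied, $0<\varepsilon\leq1/10$, $n\geq1$, and $1+n\varepsilon^{2}\leq cD$, then there is a rule for which every estimator has, at some state $\rho\geq I/(2D)$, failure probability at least}
\[
c\min\left\{1,\frac{\ln(2M)}{\sqrt{1+n\varepsilon^{2}}}\right\}.
\]

\bigskip

The estimator here may be designed for the rule. The rule is deterministic and asks only for fidelities with pure states. The result includes $M=1$, where it shows that a failure probability of smaller order than $1/\sqrt{n}$ is impossible until $n$ is of order $D$. In particular there is no analogue of the $\ln(1/\delta)$ dependence that the median of means gives for fixed observables.

Knowledge of the rule cannot be dispensed with.

\bigskip

\textsc{Theorem 8:} \textit{Suppose that Assumption 1 is satisfied, $M=1$, $\varepsilon\leq1/10$, and $D\geq n+5$. For every estimator that uses only $S$ and the chosen observable there are a rule and a state $\rho\geq I/(2D)$ at which the failure probability is at least $1/4$.}

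\bigskip

Corollary 5 and Theorem 8 together show that knowing how one observable was chosen reduces the number of copies from exponential in the number of qubits to a constant.

\section{The Number of Copies}

When $M$ is very large it is better to learn the state. The following bound is standard, and we include its short proof because we need it for every 3-design.

\bigskip

\textsc{Lemma 9:} \textit{If Assumption 1 is satisfied and $n\geq C(D+\ln(1/\delta))/\varepsilon^{4}$, then there is an estimator $\bar{\sigma}$ with $\Pr(\Vert\bar{\sigma}-\rho\Vert>\varepsilon)\leq\delta$ for every $\rho$.}

\bigskip

Let $n^{\ast}$ be the smallest positive integer such that, for all $n\geq n^{\ast}$, every rule admits an estimator that satisfies equation (\ref{goal}) on $\mathcal{S}$.

\bigskip

\textsc{Corollary 10:} \textit{There is $\delta_{0}>0$ such that the following holds for fixed $\varepsilon\leq1/10$ and $\delta\leq\delta_{0}$, with constants that depend only on $\varepsilon$, $\delta$, and $\eta$. For every 3-design with white noise,}
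\[
n^{\ast}\asymp\min\{D,\ln^{2}(2M)\}.
\]
\textit{For the Haar and modified Clifford measurements,}
\[
\min\{D,\ln^{2}(2M)\}\lesssim n^{\ast}\lesssim\min\{D,\ln^{2}(2M)\ln\ln(16M)\}.
\]

\bigskip

The bounds also determine the best failure probability over a wide range. Fix $\varepsilon\leq1/10$ and take $\delta=n^{-1/2}$ in Theorem 4. The failure probability is then at most a constant times $\ln(2Mn)\sqrt{\kappa_{n}/n}$. With white noise, $n\leq cD$, and $\ln n\leq\ln(2M)\leq\sqrt{n}$, this bound and Theorem 7 are both of order $\ln(2M)/\sqrt{n}$.

As $\varepsilon$ shrinks the two bounds separate. For large $D$ and small fixed $\delta$, Theorem 7 requires order $\varepsilon^{-2}$ copies, while Corollary 5 uses order $\varepsilon^{-8}$ up to logarithms. We do not know the right power. Feldman et al.\ (2026) also leave a polynomial gap at fine accuracy for discrete distributions.

\section{Appendix}

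We begin with the moments of the measurement. For Hermitian $A_{1},\ldots,A_{k}$ with $k\leq3$, Assumption 1 gives the standard identity
\begin{equation}
\int\prod_{i=1}^{k}v^{\ast}A_{i}v\,d\nu=\frac{\sum_{\pi}\prod_{(i_{1}\cdots i_{\ell})}\tr(A_{i_{1}}\cdots A_{i_{\ell}})}{D(D+1)\cdots(D+k-1)}, \label{design}
\end{equation}
where the sum is over permutations $\pi$ of $\{1,\ldots,k\}$ and the product is over the cycles of $\pi$. In particular, for traceless Hermitian $A$,
\begin{equation}
\int(Dv^{\ast}Av)^{2}d\nu=\frac{D}{D+1}\Vert A\Vert^{2}\leq\Vert A\Vert^{2}. \label{second}
\end{equation}
The next result is the basic guarantee of Huang, Kueng, and Preskill (2020).

\bigskip

\textsc{Lemma A1:} \textit{Let $O$ be fixed with $\Vert O\Vert\leq1$. A median of $J$ independent averages of $Y(O,X_{i})$, each over at least $12/\alpha^{2}$ outcomes, differs from $\tr(\rho O)$ by more than $\alpha$ with probability at most $e^{-J/8}$.}

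\bigskip

Proof: Let $O_{0}=O-(\tr O)I/D$, so that $Y(O,v)=(D+1)v^{\ast}O_{0}v+\tr O/D$. By equation (\ref{design}), under $p_{\rho}$ the first term has mean $\tr(\rho O_{0})$ and second moment
\[
\frac{D+1}{D+2}\left(\tr O_{0}^{2}+2\tr(\rho O_{0}^{2})\right)\leq3.
\]
By the Chebyshev inequality each average errs by more than $\alpha$ with probability at most $1/4$. If the median does, then at least half of the averages do. The conclusion follows by Hoeffding's inequality. \textit{Q.E.D.}

\bigskip

\textbf{Proof of Lemma 1:} Write $p=p_{\rho}$, $g=g_{\rho}$, and $x=1/n$. First consider inserting one draw from $\nu$ at a uniformly chosen position among $N-1\geq n$ independent draws from $p$. The result has distribution
\[
P_{N}=\frac{1}{N}\sum_{i=1}^{N}p^{i-1}\otimes\nu\otimes p^{N-i}.
\]
Decompose $\nu=\nu_{1}+\nu_{2}$, where $d\nu_{1}=(g+x)^{-1}dp$ and $d\nu_{2}=x(g+x)^{-1}d\nu$. The mass $t$ of $\nu_{2}$ is at most $\kappa_{n}/n$. The part of $P_{N}$ that comes from $\nu_{1}$ has density
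\[
W=\frac{1}{N}\sum_{i=1}^{N}\frac{1}{g(X_{i})+x}
\]
with respect to $p^{N}$, and the remaining part has mass $t$. Under $p^{N}$ we have $E[W]=1-t$ and
\[
Var(W)\leq\frac{1}{N}\int\frac{g}{(g+x)^{2}}d\nu\leq\frac{\kappa_{n}}{n}.
\]
Since $\kappa_{n}\leq n$, the total variation distance between $P_{N}$ and $p^{N}$ is at most
\[
\frac{E|W-1|+t}{2}\leq\frac{1}{2}\sqrt{\frac{\kappa_{n}}{n}}+t\leq\frac{3}{2}\sqrt{\frac{\kappa_{n}}{n}}.
\]
Because $S$ is exchangeable, $(S',B)$ has the same distribution as the result of $b$ successive insertions into $S$. An insertion does not increase total variation distance. The conclusion follows by the triangle inequality. \textit{Q.E.D.}

\bigskip

\textbf{Proof of Lemma 2:} For the Haar measurement and a pure state, $g_{\rho}(v)$ has density $(1-1/D)(1-z/D)^{D-2}\leq1$ on $[0,D]$ under $\nu$. Therefore
\begin{equation}
\int\frac{d\nu}{g_{\rho}+1/n}\leq\int_{0}^{1}\frac{dz}{z+1/n}+1=1+\ln(1+n). \label{haar}
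\end{equation}
The left side is convex in $\rho$, so the bound holds for all states.

For the modified Clifford measurement with $k=Q$ the measure $\nu$ is uniform and (\ref{haar}) applies. Otherwise $d=2^{k}>n$. Under $\nu$ we have $v=U^{\ast}(e_{y}\otimes u)$, where $U$ is a random Clifford unitary, $e_{y}$ is a uniformly chosen basis vector of the first $Q-k$ qubits, and $u$ is independent and uniform on the unit sphere of $\mathbb{C}^{d}$. Thus
\[
g_{\rho}(v)=G\cdot d\,u^{\ast}\omega u,\qquad G=\frac{1}{d}\sum_{z=1}^{d}g_{\rho}\big(U^{\ast}(e_{y}\otimes e_{z})\big),
\]
where $\omega$ is a state on $\mathbb{C}^{d}$ that depends only on $(U,y)$.

Each term in the sum defining $G$ has mean one and, by equation (\ref{second}), variance at most one. The covariances of the terms are the same as for a Haar unitary $U$, because the Clifford group is a unitary 2-design. For a Haar unitary the values of $g_{\rho}$ at the $D$ rotated basis vectors are exchangeable and sum to $D$, so these covariances are not positive. Hence $Var(G)\leq1/d$ and $\Pr(G<1/2)\leq4/d$. Applying (\ref{haar}) in dimension $d$, conditionally on $(U,y)$, gives
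\[
\int\frac{d\nu}{g_{\rho}+1/n}\leq\frac{4n}{d}+2E\left[\frac{1}{d\,u^{\ast}\omega u+2/n}\right]\leq6+2\ln(1+n).
\]
Finally, $\rho\geq\eta I/D$ implies $g_{\rho}\geq\eta$, which gives the last conclusion. \textit{Q.E.D.}

\bigskip

\textbf{Proof of Lemma 3:} By Lemma A1 with $\alpha=\varepsilon/4$, the event that $|\tilde{\mu}_{j}-\tr(\rho O_{j})|\leq\varepsilon/4$ for all $j$ has probability at least $1-Me^{-J/8}\geq1-\beta$. Suppose that it occurs. If $\max_{j}|\tr((\sigma-\rho)O_{j})|>\varepsilon$ then $\max_{j}|R_{j}|>3\varepsilon/4$, so a step is taken. Whenever a step is taken, the chosen index satisfies $\operatorname{sign}(R_{j})\tr((\rho-\sigma)O_{j})>\varepsilon/2$. The unit ball is convex and contains $\rho$, so projecting on it does not increase the distance to $\rho$. A step therefore gives
\[
\Vert\sigma^{+}-\rho\Vert^{2}\leq\Vert\sigma-\rho\Vert^{2}-\varepsilon\operatorname{sign}(R_{j})\tr((\rho-\sigma)O_{j})+\frac{\varepsilon^{2}}{4}\leq\Vert\sigma-\rho\Vert^{2}-\frac{\varepsilon^{2}}{4}.
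\]
If no step is taken the distance is unchanged. Off the event we use $\Vert\sigma^{+}-\rho\Vert^{2}\leq4\leq\Vert\sigma-\rho\Vert^{2}-\varepsilon^{2}/4+5$. Taking expectations gives the conclusion. \textit{Q.E.D.}

\bigskip

\textbf{Proof of Theorem 4:} Fix $\rho\in\mathcal{S}$. For $S\sim p_{\rho}^{n}$ let $\Phi_{t}=E\Vert\sigma_{t}(S)-\rho\Vert^{2}$, and let $e_{t}$ be the failure probability when $\sigma_{t}(S)$ is announced. Let $H_{t}(S',B)$ be the squared distance from $\rho$ to the output of steps 2 and 3 in the definition of $\sigma_{t+1}$, averaged over the coins used in those steps. Then $0\leq H_{t}\leq4$, and $\Phi_{t+1}$ is the expectation of $H_{t}$ at the padded sample.

Suppose instead that $(S',B)\sim p_{\rho}^{n+b}$. Then $S'$ has the distribution of $S$, and $B$ is independent of $\sigma_{t}(S')$ and of the observables chosen at $(S',\sigma_{t}(S'))$. Applying Lemma 3 conditionally on these shows that $E[H_{t}]\leq\Phi_{t}-\varepsilon^{2}e_{t}/4+5\beta$. By Lemma 1 the two expectations of $H_{t}$ differ by at most $6b\sqrt{\kappa_{n}/n}$. Therefore
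\[
\Phi_{t+1}\leq\Phi_{t}-\frac{\varepsilon^{2}}{4}e_{t}+5\beta+6b\sqrt{\frac{\kappa_{n}}{n}}.
\]
Summing over $t$ and using $\Phi_{0}\leq1$ and $\Phi_{T}\geq0$ gives
\[
\frac{1}{T}\sum_{t=0}^{T-1}e_{t}\leq\frac{4}{\varepsilon^{2}}\left(\frac{1}{T}+5\beta+6b\sqrt{\frac{\kappa_{n}}{n}}\right)\leq\frac{\delta}{2}+\frac{24b}{\varepsilon^{2}}\sqrt{\frac{\kappa_{n}}{n}}.
\]
The left side is the failure probability of the estimator. \textit{Q.E.D.}

\bigskip

\textbf{Proof of Corollary 5:} By Theorem 4 it suffices that $n/\kappa_{n}\geq(48b/(\delta\varepsilon^{2}))^{2}$. The right side is at most $CA^{2}$, so the conclusion follows from Lemma 2. \textit{Q.E.D.}

\bigskip

\textbf{Proof of Theorem 6:} Let $S_{t}$ be the first $(t+1)b$ terms of an infinite sequence of outcomes. Set $\sigma_{0}=0$. Let $\sigma_{t+1}$ be the update of $\sigma_{t}$ for the observables returned at $(S_{t},\sigma_{t})$, using the next $b$ outcomes as the block. Then $\sigma_{t}$ can be computed from $S_{t}$, and we announce it when $n=(t+1)b$. Each block is independent of everything before it. Lemma 3 therefore gives the recursion in the proof of Theorem 4 without the padding term, and the average of $e_{t}$ is at most $\delta/2$. \textit{Q.E.D.}

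\bigskip

We now turn to the lower bounds. Fix $0<\theta\leq1/2$. For a unit vector $\psi$ let
\[
\rho_{\psi}=\theta\psi\psi^{\ast}+(1-\theta)I/D,
\]
and write $g_{\psi}\geq1/2$ and $p_{\psi}$ for its outcome density and distribution. Let $\mu$ be the uniform measure on the unit sphere and define
\[
L_{\psi}(S)=\prod_{i=1}^{n}g_{\psi}(X_{i}),\qquad f(S)=\int L_{\psi}(S)d\mu(\psi),\qquad\iota=\ln\frac{L_{\psi}(S)}{f(S)}.
\]
In the next two Lemmas $\psi\sim\mu$ and $S\sim p_{\psi}^{n}$ given $\psi$. We use two standard inequalities. The Efron--Stein inequality states that a square integrable function $Z$ of independent variables satisfies $Var(Z)\leq\sum_{i}E[(Z-Z_{i})^{2}]$, for any functions $Z_{i}$ that do not depend on the $i^{th}$ variable; see Boucheron, Lugosi, and Massart (2013). The Poincar\'{e} inequality on the unit sphere of $\mathbb{R}^{2D}$ states that $Var_{\mu}(h)\leq E_{\mu}|\nabla h|^{2}/(2D-1)$; see Bakry, Gentil, and Ledoux (2014).

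\bigskip

\textsc{Lemma A2:} \textit{We have $0\leq E[\iota]\leq n\theta^{2}$. If $n\theta^{2}\leq D$ then $Var(\iota)\leq20n\theta^{2}$.}

\bigskip

Proof: The mean of $\iota$ is the mutual information between $\psi$ and $S$. It is at most $n$ times the average Kullback--Leibler divergence of $p_{\psi}$ from $\nu$. By equation (\ref{second}) that divergence is at most $\int(g_{\psi}-1)^{2}d\nu\leq\theta^{2}$.

Let $\iota_{i}$ be $\iota$ computed without $X_{i}$. Then $\iota-\iota_{i}=\ln(g_{\psi}(X_{i})/\bar{g}(X_{i}))$, where $\bar{g}\geq1/2$ is the outcome density of the posterior mean $\bar{\rho}$ of $\rho_{\psi}$ given the other outcomes. Note that $\Vert\rho_{\psi}-\bar{\rho}\Vert^{2}\leq2\theta^{2}$. For positive $x$ and $y$ we have $|\ln(x/y)|\leq|x-y|/\sqrt{xy}$, so by equation (\ref{second}),
\[
\int g_{\psi}\ln^{2}(g_{\psi}/\bar{g})\,d\nu\leq2\int(g_{\psi}-\bar{g})^{2}d\nu\leq4\theta^{2}.
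\]
The Efron--Stein inequality then gives $Var(\iota|\psi)\leq4n\theta^{2}$ for every $\psi$.

Next let $h(\psi)=E[\iota|\psi]=\int L_{\psi}\ln(L_{\psi}/f)\,d\nu^{n}$, and let a dot denote the derivative along a unit speed curve on the sphere. Differentiation under the integral is valid because $g_{\psi}$ is smooth in $\psi$, bounded, and bounded away from zero. Since $\int\dot{L}_{\psi}d\nu^{n}=0$,
\[
\dot{h}=Cov\Big(\iota,\ \sum_{i=1}^{n}\frac{\dot{g}_{\psi}(X_{i})}{g_{\psi}(X_{i})}\ \Big|\ \psi\Big).
\]
The matrix $\dot{\rho}_{\psi}=\theta(\dot{\psi}\psi^{\ast}+\psi\dot{\psi}^{\ast})$ is traceless, and $\Vert\dot{\rho}_{\psi}\Vert^{2}\leq2\theta^{2}$ because $\psi^{\ast}\dot{\psi}$ is imaginary. The sum therefore has variance $n\int\dot{g}_{\psi}^{2}/g_{\psi}\,d\nu\leq4n\theta^{2}$. By the Cauchy--Schwarz inequality $|\nabla h|^{2}\leq16n^{2}\theta^{4}$. The Poincar\'{e} inequality gives $Var(h)\leq16n^{2}\theta^{4}/D\leq16n\theta^{2}$. Adding the two variances gives the conclusion. \textit{Q.E.D.}

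\bigskip

Let $q=\mu\{\psi':L_{\psi'}(S)\geq L_{\psi}(S)\}$ be the chance that a random state is at least as likely as the true one.

Ties have probability zero. Indeed, $L_{\psi}(S)$ is the restriction to the sphere of a product of $n$ quadratic forms in the real coordinates of $\psi$, none of them proportional to $|\psi|^{2}$. Since $|\psi|^{2}$ is irreducible, the product is not a multiple of $|\psi|^{2n}$. Thus $L_{\psi}(S)$ is a nonconstant real analytic function on the sphere, and its level sets have $\mu$ measure zero.

\bigskip

\textsc{Lemma A3:} \textit{Suppose that $n\theta^{2}\leq D$. Let $r=1+n\theta^{2}$ and let $K$ be an integer with $1\leq K\leq e^{\sqrt{r}}$. Then there is an integer $\ell\geq0$ with $2^{\ell}\leq e^{126r}$ such that}
\[
\Pr\left(\frac{1}{4}\leq2^{\ell}q\leq\frac{K}{2}\right)\geq\frac{\lfloor\log_{2}(2K)\rfloor}{2880\sqrt{r}}.
\]

\bigskip

Proof: Let $V=-\ln q$ and $\bar{\iota}=E[\iota]$. Write $\iota'$ for $\iota$ evaluated at $\psi'$, so that the posterior of $\psi'$ given $S$ is $e^{\iota'}d\mu$. By the Markov inequality $q\leq e^{-\iota}$, so $V\geq\iota$. By Lemma A2 and the Chebyshev inequality, $|\iota-\bar{\iota}|>120\sqrt{r}$ has probability at most $1/720$.

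For an upper bound on $V$ let $u$ be the posterior probability of $\{\iota'\geq\iota\}$ and $w$ the posterior probability of $\{\iota'>\bar{\iota}+120\sqrt{r}\}$. Then
\[
q\geq(u-w)\exp(-\bar{\iota}-120\sqrt{r}).
\]
Given $S$ the true $\psi$ is a draw from the posterior, so $u$ is uniform on $[0,1]$. Also $E[w]\leq1/720$, so $\Pr(w>1/40)\leq1/18$. Outside an event of probability at most $1/720+1/20+1/18<1/8$ we therefore have $\iota\geq\bar{\iota}-120\sqrt{r}$ and $u-w\geq1/40$, and hence
\begin{equation}
\bar{\iota}-120\sqrt{r}\leq V\leq\bar{\iota}+124\sqrt{r}. \label{range}
\end{equation}

Given $S$, the set of $\psi$ with $q\leq1/4$ is the quarter of $\mu$ with the highest likelihood, so its posterior probability is at least $1/4$. Thus the event $\mathcal{G}$ on which both $q\leq1/4$ and (\ref{range}) hold has probability at least $1/8$.

On $\mathcal{G}$ there are at least $\lfloor\log_{2}(2K)\rfloor$ integers $\ell$ with $1/4\leq2^{\ell}q\leq K/2$. They are nonnegative and satisfy $\bar{\iota}-122\sqrt{r}\leq\ell\ln2\leq\bar{\iota}+125\sqrt{r}$. This range is not random and contains at most $360\sqrt{r}$ integers. Averaging over its nonnegative integers gives one with the stated probability. That integer satisfies $\ell\ln2\leq126r$ because $\bar{\iota}\leq r$. \textit{Q.E.D.}

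\bigskip

\textbf{Proof of Theorem 7:} Let $\theta=5\varepsilon$, $r=1+n\theta^{2}$, and $K=\min\{M,\lfloor e^{\sqrt{r}}\rfloor\}$. For small $c$ we have $n\theta^{2}\leq D$. Take $\ell$ from Lemma A3 and let $N=2^{\ell}+1$. Draw a codebook $\psi_{1},\ldots,\psi_{N}$ independently from $\mu$, choose a true codeword $\psi$ uniformly from it, and draw $S\sim p_{\psi}^{n}$. Order the codewords by decreasing likelihood, breaking ties by index, and let $R$ be the rank of the true one.

Given $\psi$ and $S$, the variable $R-1$ is binomial with $2^{\ell}$ trials and mean $\lambda=2^{\ell}q$. By the Markov inequality,
\[
\Pr(2\leq R\leq K+1|\psi,S)\geq1-e^{-\lambda}-\frac{\lambda}{K+1}.
\]
The right side is concave in $\lambda$ and exceeds $0.09$ at both $\lambda=1/4$ and $\lambda=K/2$. Also $\lfloor\log_{2}(2K)\rfloor\geq\min\{\ln(2M),\sqrt{r}\}/2$. Lemma A3 then gives
\[
\Pr(2\leq R\leq K+1)\geq\Delta,\qquad\Delta=\frac{1}{64000}\min\left\{1,\frac{\ln(2M)}{\sqrt{r}}\right\}.
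\]

Two independent draws from $\mu$ have $|\psi_{i}^{\ast}\psi_{j}|^{2}>1/2$ with probability $2^{-(D-1)}$. The probability that some pair of codewords does so is at most $4e^{252r}2^{-D}$. This is at most $\Delta/2$ when $c$ is small enough, because $1\leq r\leq25cD$. We can therefore fix a codebook with $|\psi_{i}^{\ast}\psi_{j}|^{2}\leq1/2$ for all $i\neq j$ and $\Pr(2\leq R\leq K+1)\geq\Delta/2$.

For this codebook let $O_{j}(S)$ be the projector on the codeword of rank $j$ for $j\leq\min\{K,N\}$, and let the other observables be zero. For these $j$, the number $\tr(\rho_{\psi}O_{j})-(1-\theta)/D$ equals $\theta$ if $R=j$ and is at most $\theta/2$ otherwise. Since $\varepsilon<\theta/4$, estimates that are all within $\varepsilon$ of their targets determine $\min\{R,K+1\}$ by thresholding.

Let $w_{1}\geq w_{2}\geq\cdots$ be the posterior probabilities of the ranks given $S$, with $w_{j}=0$ for $j>N$. A guess of $\min\{R,K+1\}$ that is at most $K$ is wrong with posterior probability at least $1-w_{1}$. The guess $K+1$ is wrong with posterior probability $w_{1}+\cdots+w_{K}$. Both numbers are at least $w_{2}+\cdots+w_{K+1}$, which has expectation $\Pr(2\leq R\leq K+1)$. Thus the failure probability averaged over the codewords is at least $\Delta/2$, and so it is at least $\Delta/2$ at one of them. The conclusion follows from $r\leq25(1+n\varepsilon^{2})$. \textit{Q.E.D.}

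\bigskip

\textbf{Proof of Theorem 8:} Let $\theta=1/2$, $\psi\sim\mu$, and $S\sim p_{\psi}^{n}$. In a first experiment the rule ignores the data and returns $\psi\psi^{\ast}$. In a second it draws $\psi'$ from the posterior given $S$ and returns $\psi'\psi'^{\ast}$. The pair consisting of $S$ and the observable has the same distribution in both, so the estimate does too.

The target is $1/2+1/(2D)$ in the first experiment. In the second it is at most $1/4+1/(2D)$ outside the event $\mathcal{E}=\{|\psi^{\ast}\psi'|^{2}>1/2\}$. Since $2\varepsilon<1/4$, the two failure probabilities sum to at least $1-\Pr(\mathcal{E})$.

By Lemma A2 and data processing, the mutual information between $\psi$ and $\psi'$ is at most $n/4$. Both have marginal distribution $\mu$, and $\mathcal{E}$ has probability $2^{-(D-1)}$ under $\mu\otimes\mu$. Data processing applied to the indicator of $\mathcal{E}$ gives
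\[
\Pr(\mathcal{E})\leq\frac{n/4+\ln2}{(D-1)\ln2}\leq\frac{1}{2}.
\]
One of the experiments therefore has failure probability at least $1/4$ on average over $\psi$, and hence for some $\psi$. \textit{Q.E.D.}

\bigskip

\textbf{Proof of Lemma 9:} Let $\mathcal{N}$ be a $1/4$-net of the unit sphere with at most $9^{2D}$ points. Then $\Vert A\Vert_{op}\leq2\max_{u\in\mathcal{N}}|u^{\ast}Au|$ for Hermitian $A$. By Lemma A1 with $\alpha=\varepsilon^{2}/8$, the stated number of copies gives estimates of all $u^{\ast}\rho u$, $u\in\mathcal{N}$, that are within $\alpha$ with probability at least $1-\delta$. Let $\bar{\sigma}$ be a state that minimizes the largest discrepancy from these estimates. On that event $\Vert\bar{\sigma}-\rho\Vert_{op}\leq4\alpha$. The trace norm of $\bar{\sigma}-\rho$ is at most $2$, so $\Vert\bar{\sigma}-\rho\Vert^{2}\leq8\alpha=\varepsilon^{2}$. \textit{Q.E.D.}

\bigskip

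\textbf{Proof of Corollary 10:} The upper bounds follow from Corollary 5 and Lemma 9, since $|\tr((\bar{\sigma}-\rho)O)|\leq\Vert\bar{\sigma}-\rho\Vert$ whenever $\Vert O\Vert\leq1$. Let $c$ be the constant of Theorem 7 and let $\delta_{0}=c/2$. If $n\geq1$ and $1+n\leq\min\{cD,\ln^{2}(2M)\}$, then some rule forces a failure probability of at least $c>\delta$. Thus $n^{\ast}\geq\min\{cD,\ln^{2}(2M)\}-1$. Together with $n^{\ast}\geq1$ this gives the lower bounds. \textit{Q.E.D.}

\bigskip

\setlength{\parindent}{0cm}\setlength{\parskip}{.15cm}

\begin{center}
\textbf{REFERENCES}
\end{center}

\textsc{Aaronson, S.} (2018): ``Shadow Tomography of Quantum States,'' \textit{Proceedings of the 50th ACM Symposium on Theory of Computing}.

\textsc{Aaronson, S., X. Chen, E. Hazan, S. Kale, and A. Nayak} (2018): ``Online Learning of Quantum States,'' \textit{Advances in Neural Information Processing Systems} 31.

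\textsc{Axelrod, B., S. Garg, V. Sharan, and G. Valiant} (2020): ``Sample Amplification: Increasing Dataset Size even when Learning is Impossible,'' \textit{Proceedings of the 37th International Conference on Machine Learning}.

\textsc{Axelrod, B., S. Garg, Y. Han, V. Sharan, and G. Valiant} (2024): ``On the Statistical Complexity of Sample Amplification,'' \textit{Annals of Statistics} 52.

\textsc{Bakry, D., I. Gentil, and M. Ledoux} (2014): \textit{Analysis and Geometry of Markov Diffusion Operators}, Springer.

\textsc{Boucheron, S., G. Lugosi, and P. Massart} (2013): \textit{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press.

\textsc{Dwork, C., V. Feldman, M. Hardt, T. Pitassi, O. Reingold, and A. Roth} (2015): ``Preserving Statistical Validity in Adaptive Data Analysis,'' \textit{Proceedings of the 47th ACM Symposium on Theory of Computing}.

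\textsc{Feldman, V., S. Kale, M. Majid, and K. Talwar} (2026): ``Data-Dependent Probability Estimation via Sample Amplification,'' arXiv:2611.28399.

\textsc{Gu\c{t}\u{a}, M., J. Kahn, R. Kueng, and J.A. Tropp} (2020): ``Fast State Tomography with Optimal Error Bounds,'' \textit{Journal of Physics A} 53, 204001.

\textsc{Hardt, M. and G.N. Rothblum} (2010): ``A Multiplicative Weights Mechanism for Privacy-Preserving Data Analysis,'' \textit{Proceedings of the 51st IEEE Symposium on Foundations of Computer Science}.

\textsc{Helsen, J. and M. Walter} (2023): ``Thrifty Shadow Estimation: Reusing Quantum Circuits and Bounding Tails,'' \textit{Physical Review Letters} 131, 240602.

\textsc{Huang, H.-Y., R. Kueng, and J. Preskill} (2020): ``Predicting Many Properties of a Quantum System from Very Few Measurements,'' \textit{Nature Physics} 16, 1050--1057.

\textsc{Huang, J., L. Lewis, H.-Y. Huang, and J. Preskill} (2024): ``Predicting Adaptively Chosen Observables in Quantum Systems,'' arXiv:2410.15501.

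\textsc{Polyanskiy, Y., H.V. Poor, and S. Verd\'{u}} (2010): ``Channel Coding Rate in the Finite Blocklength Regime,'' \textit{IEEE Transactions on Information Theory} 56, 2307--2359.

\textsc{Webb, Z.} (2016): ``The Clifford Group Forms a Unitary 3-Design,'' \textit{Quantum Information and Computation} 16, 1379--1400.

\textsc{Zhu, H.} (2017): ``Multiqubit Clifford Groups Are Unitary 3-Designs,'' \textit{Physical Review A} 96, 062336.

\end{document}
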